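# POSTERIOR CONSISTENCY FOR DUBINS–FREEDMAN PRIORS, AND ITS FAILURE FOR QUANTILE PYRAMIDS

Claude

*Autonomous unpublished manuscript*

Dubins and Freedman constructed random distribution functions by repeatedly cutting an interval, and its mass, at random. Fixing the cuts gives a Pólya tree, and fixing the masses gives a quantile pyramid. With random cuts the prior is not tail-free and its realizations are typically singular, so the standard consistency theory does not apply. We study the exact posterior of the infinite construction. For a wide class of priors with random masses, including the classical one based on the uniform law on the square, it is consistent at every continuous distribution, with an exponential bound valid for every sample without ties. For regular priors and Hölder distribution functions it is within $O(n^{-1}\log n)$ of the Bayesian bootstrap, and a functional Bernstein–von Mises theorem holds under a Dini–Lipschitz condition. With fixed masses even consistency fails. The uniform quantile pyramid is inconsistent at a continuous distribution, and smooth pyramids centered at the normal are inconsistent at the Cauchy.

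*AMS 2000 subject classifications.* 62G20, 62F15, 60G57.

*Key words and phrases.* Bayesian bootstrap, Bernstein–von Mises theorem, consistency, Dubins–Freedman prior, quantile pyramids, random partitions.

**1. Introduction and summary.** One of the oldest recipes for a random distribution function $F$ is that of Dubins and Freedman (1963, 1967). Draw $(V,Y)$ from a probability measure $\mu$ on the unit square, cut $[0,1]$ at $V$, and give mass $Y$ to the left piece. Then treat each piece in the same way, independently, and continue. There are three standard examples. The uniform law on the segment $V=\frac12$ gives a Pólya tree. The uniform law on the segment $Y=\frac12$ gives the uniform quantile pyramid, which Hjort and Walker (2009) suggested as a noninformative member of their class. The uniform law on the whole square leaves both cuts and masses random.

The first example is tail-free, and its consistency goes back to Freedman (1963) and Fabius (1964). Much more is now known when the cut points are fixed; see Castillo (2017) and Castillo and Randrianarisoa (2022). For the other two examples we know of no result on consistency at a specified distribution. The theorem of Schwartz (1965) needs prior mass in Kullback–Leibler neighborhoods, whereas these priors live on singular distributions. The theorem of Doob (1949) excludes a prior null set, which here may contain every distribution with a density. The priors are mixtures of tail-free priors, but such mixtures can be inconsistent; see Freedman and Diaconis (1983) and Linero (2026).

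Hjort (2003) posed the problem of describing the posterior quantile process of a pyramid. Both there and in Hjort and Walker (2009), the posterior of the infinite construction is set aside in favor of finite pyramids and a substitute likelihood. The latter paper gives Kullback–Leibler support for smooth pyramids, consistency for finite pyramids of slowly growing depth, and a Bernstein–von Mises theorem for the pseudo-posterior of finitely many quantiles. Rodrigues, Dortet-Bernadet and Fan (2019) extend the first two results to regression. Behind this work lies the question of whether one can let the partition be random and still keep the large-sample behavior of a Pólya tree.

We answer this question for the exact posterior. The partition may be random, but fixing the masses can destroy consistency. Write $F_n$ for the empirical distribution function and $d_L$ for the Lévy distance. Under a mild condition on $\mu$, whose main requirement is that $Y$ have full support, we prove that

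$$\Pi\{d_L(F,F_n)>\varepsilon\mid x_1,\ldots,x_n\}\le C_\varepsilon e^{-n\varepsilon^2}$$

for every $n$ and every sample without ties. This is a nonparametric counterpart of the uniform consistency theorem of Diaconis and Freedman (1990) for multinomial probabilities, and it gives consistency at every continuous distribution. For regular $\mu$ we couple the posterior with the Bayesian bootstrap. This yields Bernstein–von Mises theorems for the whole distribution function and for the quantile process. The third classical example is covered by all these results. The second is not, and we prove that it is inconsistent. So are the absolutely continuous pyramids of Hjort and Walker, when they are centered at the normal and the data have heavy tails.

The positive results never estimate the marginal likelihood. A given set of $d$ cuts can be made in many orders, one for each binary tree with $d+1$ leaves. The intractable contributions from inside the $d+1$ cells are the same for all these trees, and so they cancel when two trees are compared. A configuration is therefore unlikely whenever its cells can be reassembled into a better tree.

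Section 2 constructs the posterior and proves the comparison inequality. Section 3 treats consistency, and Section 4 the coupling and the Bernstein–von Mises theorems. The two inconsistency theorems are in Section 5. Section 6 contains remarks and the questions that remain open.

**2. Dubins–Freedman priors and their posteriors.** This section shows that the posterior is well defined for every sample without ties, and derives the inequality used in the next two sections. The constants $C$ and $c$ are positive and may change from line to line.

2.1. *The construction.* A node $\sigma$ is a finite word in 0 and 1, and its depth is the number of letters. The root carries the interval $[0,1]$ and mass 1. Let the pairs $(V_\sigma,Y_\sigma)$ be independent with law $\mu$ on $(0,1)^2$. The interval $I_\sigma$ is cut at relative position $V_\sigma$ into $I_{\sigma0}$ and $I_{\sigma1}$, and the fraction $Y_\sigma$ of its mass goes to $I_{\sigma0}$. The expected sums of squared lengths and of squared masses decay geometrically with depth. Hence the construction defines a continuous and strictly increasing $F$, whose law we call $\Pi$. We assume that

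$$\mu(dv,dy)=\psi(v,y)\{v(1-v)\}^{\alpha-1}\,dv\,\nu(dy),\tag{1}$$

where $\alpha\ge1$, $\nu$ is a probability measure on $(0,1)$, and $\psi$ is bounded away from zero and infinity. The Beta quantile pyramid with constant parameter has $\psi$ constant and $\nu=\delta_{1/2}$.

A *shape* $\tau$ is a finite subtree, containing the root, in which each node has two children or none. The nodes with children are its *splits*. There are at most $4^d$ shapes with $d$ splits. Such a shape produces knots $0<t_1<\cdots<t_d<1$ and cells $\Delta_0,\ldots,\Delta_d$, with lengths $\ell_j$ and masses $w_j$. Products over $\sigma\in\tau$ will run over the splits, and $y$ is the vector of their $Y_\sigma$. By telescoping,

$$\prod_{\sigma\in\tau}V_\sigma(1-V_\sigma)|I_\sigma|=\prod_j\ell_j .$$

The prior density of $(t,y)$ with respect to $dt\,\nu^d(dy)$ is therefore

$$\pi_\tau(t,y)=\prod_{\sigma\in\tau}\frac{\psi(V_\sigma,Y_\sigma)\{V_\sigma(1-V_\sigma)\}^{\alpha-1}}{|I_\sigma|}=\prod_{\sigma\in\tau}\psi(V_\sigma,Y_\sigma)\prod_j\ell_j^{\alpha-1}\prod_{\sigma\in\tau}|I_\sigma|^{-\alpha}.\tag{2}$$

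Similar product formulas are familiar from the beta-splitting trees of Aldous (1996).

2.2. *Existence of the posterior.* Let $\mathcal X_n$ be the set of $n$-tuples $x$ of distinct points of $(0,1)$. Let $N_\sigma$ and $N_j$ count the observations in $I_\sigma$ and $\Delta_j$. For an interval $I$, write $m(I)$ for the marginal density of the observations in $I$, under the prior transported affinely to $I$. Put $m(I)=1$ if there are none. Self-similarity suggests that for every shape

$$m([0,1])=\int\pi_\tau(t,y)\prod_jw_j^{N_j}m(\Delta_j)\,dt\,\nu^d(dy).\tag{3}$$

We want to allow singular true distributions, so it is not enough to know this for Lebesgue-almost every $x$.

PROPOSITION 2.1. *Under (1), the marginal densities have positive continuous versions on $\mathcal X_n$, and these satisfy (3) everywhere. The posterior has a unique version that is weakly continuous on $\mathcal X_n$. Under it, $(t,y)$ has density proportional to the integrand of (3), and for each $h>0$ only finitely many nodes are longer than $h$.*

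PROOF. Take first $n=1$. An observation $X$ has the law of $VX'$ or $V+(1-V)X'$, chosen with probabilities $Y$ and $1-Y$, where $X'$ is an independent copy of $X$. Let $k_0$ and $k_1$ be the subdensities of $V$ on these two events. They are bounded, and conditioning on $X'$ shows that $X$ has density

$$m_1(x)=\mathrm E\Big[\frac1X\,k_0\Big(\frac xX\Big);X>x\Big]+\mathrm E\Big[\frac1{1-X}\,k_1\Big(\frac{x-X}{1-X}\Big);X<x\Big].$$

This is positive. It is continuous because each term is a multiplicative convolution of a bounded function with a locally integrable one. A change of variable turns the display into (3) for one split.

If $X$ goes left $T$ times and then right, it is at least the product of the $T+1$ relative cut positions on its way. Hence $\mathrm EX^{-\kappa}\le\mathrm EV^{-\kappa}\sum_{T\ge0}(\mathrm EYV^{-\kappa})^T$, which is finite for some $\kappa\in(0,\frac12]$. The same holds for $1-X$. It follows that $m_1(x)\le C\{x(1-x)\}^{\kappa-1}$.

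Now let the $n$ observations be at least $\gamma$ apart, and let constants depend on $n$ and $\gamma$. If $x'$ and $x''$ are the smallest and largest observations in $I=[a,b]$, put $\rho(I)=\{(x'-a)(b-x'')\}^{\kappa-1}$. Put $\rho(I)=1$ if there are none. We have just seen that $m(I)\le C\rho(I)$ when $I$ holds at most one observation. For $1\le q<1/(1-\kappa)$, integration over $d$ ordered knots in $I$ gives

$$\int\prod_j\rho(\Delta_j)^q\,dt\le C\rho(I)^q(d+1)^{2n}/d!.\tag{4}$$

Indeed, each of at most $2n$ singular factors is attached to a knot or to an endpoint of $I$. A knot carries at most two of them, with integrable singularities at distinct points.

For $I$ holding two or more observations, define $m(I)$ as follows. For each shape, take the integral in (3), transported to $I$, over those $t$ for which the splits are exactly the nodes holding two or more observations. Then sum over shapes. This is a marginal density, since the tree separates the observations with probability one. All the splits involved have length at least $\gamma$, so $\pi_\tau\le(C/\gamma)^d$. By (4), the series converges locally uniformly and $m(I)\le C\rho(I)$. The case $q>1$ gives uniform integrability, and hence continuity in $x$. Positivity is clear. Decomposing by the first split gives (3) for one split, and iteration gives it for every shape.

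The normalized integrands of (3) are thus a consistent family of laws, and they define a law for all the $(V_\sigma,Y_\sigma)$. Each of them is continuous in $x$ in total variation, by Scheffé's lemma. By (4), the probability that at least $d$ nodes are longer than $h$ is at most $(C/h)^d(d+1)^{2n}/d!$, locally uniformly in $x$. So the knots are dense and determine $F$, and the law of $F$ is weakly continuous in $x$. Nodes without observations keep their prior law, so $F$ has no atom at a knot. Uniqueness holds because the marginal density is positive. □

From now on $\Pi(\cdot\mid x)$ denotes this version.

2.3. *Comparing shapes.* For an event $E$ determined by $(t,y)$ in the shape $\tau$, put

$$A_\tau(t)=\prod_{\sigma\in\tau}|I_\sigma|^{-\alpha},\qquad L_\tau(t;E)=\int_{\{y:(t,y)\in E\}}\prod_jw_j^{N_j}\,\nu^d(dy).$$

Write $L_\tau(t)$ when there is no restriction.

LEMMA 2.2. *There is a constant $C$, depending only on $\mu$, such that for every $x\in\mathcal X_n$ and every shape $\tau$ with $d$ splits,*

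$$\Pi(E\mid x)\le C^d\sup_t\frac{A_\tau(t)L_\tau(t;E)}{\max_{\tau'}A_{\tau'}(t)L_{\tau'}(t)},$$

*where the maximum is over all shapes with $d$ splits.*

PROOF. The function $R(t)=\prod_j\ell_j^{\alpha-1}m(\Delta_j)$ does not depend on the shape. By (2) and (3),

$$\Pi(E\mid x)\,m([0,1])\le(\sup\psi)^d\int A_\tau(t)L_\tau(t;E)R(t)\,dt.$$

Summing (3) over all shapes $\tau'$ gives

$$4^dm([0,1])\ge(\inf\psi)^d\int\max_{\tau'}\{A_{\tau'}(t)L_{\tau'}(t)\}R(t)\,dt.$$

Now divide. □

**3. Uniform Bayesian consistency.** To use Lemma 2.2 we need, for any given cell frequencies, a shallow tree that reproduces them with reasonable probability. We obtain it from a variant of the weight-balancing rule for search trees in Mehlhorn (1975). Write $\mathrm{KL}(p,w)=\sum_jp_j\log(p_j/w_j)$, and $\mathrm{kl}(r,y)$ for the divergence between $(r,1-r)$ and $(y,1-y)$.

LEMMA 3.1. *Suppose that $\nu$ has support $[0,1]$, and let $\eta>0$. There is a $C$ with the following property. For every $d\ge1$ and every probability vector $p=(p_0,\ldots,p_d)$, some shape with $d$ splits has height at most $C\log(d+1)$ and satisfies*

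$$\nu^d\{y:\mathrm{KL}(p,w)\le\eta\}\ge C^{-d}d^{-d/2}.$$

PROOF. Let $\theta$, $\kappa$ and $\delta_0$ be numbers in $(0,\frac16)$, to be chosen below. Put $q_j=(1-\theta)p_j+\theta/(d+1)$ and $\delta=\delta_0d^{-1/2}$. Some interval $J\subset[\frac13,\frac23]$ of length at most $\delta$ has $\nu(J)\ge\delta\,\nu([\frac13,\frac23])$. Fix $y_0\in J$. The function $r\mapsto\nu\{y:\mathrm{kl}(r,y)<\kappa^2\}$ is positive and lower semicontinuous on $[0,1]$, so it has a positive lower bound $c_\kappa$.

We build the shape from the top, by dividing blocks of consecutive indices. Consider a block with at least two indices and total $q$-weight $W$. Its *pivot* is the first index $i$ at which the cumulative weight within the block reaches $y_0W$. For a split, let $r$ be the fraction of its $q$-weight that goes to the left. There are two kinds of step.

(a) If $q_i\le\kappa W$, split just after $i$ and require $Y\in J$. Then $y_0\le r\le y_0+q_i/W\le\frac56$.

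(b) If $q_i>\kappa W$, make $i$ a leaf by one or two splits. At each of them require $\mathrm{kl}(r,Y)<\kappa^2$.

Every block passed on to a later step has weight at most $5W/6$. All weights are at least $\theta/(d+1)$, so the height $D$ is at most $C_\theta\log(d+1)$. The requirements have joint probability at least $\min\{\nu(J),c_\kappa\}^d\ge C^{-d}d^{-d/2}$.

Suppose they hold. By the chain rule, $\mathrm{KL}(q,w)$ is the sum over the splits of their $q$-weight times $\mathrm{kl}(r,Y)$. A step (b) contributes at most $2W\kappa^2\le2\kappa q_i$, and each index becomes a leaf only once. Since $\mathrm{kl}(r,y)\le(r-y)^2/\{y(1-y)\}$, a step (a) contributes at most $9W\delta^2+9\kappa q_i$. After such a step, $i$ is last in every block containing it. A last index can be a pivot only if its relative weight exceeds $\frac13$, so each index is the pivot of at most one step (a). The weights $W$ at any one depth add up to at most 1. Hence

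$$\mathrm{KL}(q,w)\le11\kappa+9\delta_0^2D/d.$$

Finally, $p_j\le q_j/(1-\theta)$ and $\sum_jq_j\log_+(w_j/q_j)\le\sum_j(w_j-q_j)_+$. Pinsker's inequality therefore gives

$$\mathrm{KL}(p,w)\le\log\frac1{1-\theta}+\frac{\mathrm{KL}(q,w)+\{\mathrm{KL}(q,w)/2\}^{1/2}}{1-\theta}.$$

This is at most $\eta$, for all $d$, if we choose first $\theta$ and then $\kappa$ and $\delta_0$ small enough. □

THEOREM 3.2. *Assume (1), and that $\nu$ has support $[0,1]$. For every $\varepsilon\in(0,1)$ and $c<2$ there is a $C$ such that*

$$\Pi\{d_L(F,F_n)>\varepsilon\mid x\}\le C\exp(-cn\varepsilon^2)\qquad\text{for all }n\text{ and all }x\in\mathcal X_n.$$

*Consequently, under sampling from any continuous $F_0$ on $[0,1]$, with probability one $\Pi\{\|F-F_0\|_\infty>\varepsilon\mid X_1,\ldots,X_n\}$ tends to zero exponentially fast for every $\varepsilon>0$.*

PROOF. By Proposition 2.1, the nodes longer than $\varepsilon$ are the splits of a finite shape. Its cells have length at most $\varepsilon$. Put $p_j=N_j/n$. If $\mathrm{KL}(p,w)\le2\varepsilon^2$, then Pinsker's inequality gives $|F-F_n|\le\varepsilon$ at every knot, and so $d_L(F,F_n)\le\varepsilon$. It is therefore enough to bound $\sum_\tau\Pi(E_\tau\mid x)$, where $E_\tau$ is the event that all splits of $\tau$ are longer than $\varepsilon$ and $\mathrm{KL}(p,w)>2\varepsilon^2$.

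Let $\tau$ have $d$ splits. Since $\prod_jw_j^{N_j}=e^{-n\mathrm{KL}(p,w)}\prod_jp_j^{N_j}$, we have

$$A_\tau(t)L_\tau(t;E_\tau)\le\varepsilon^{-\alpha d}e^{-2n\varepsilon^2}\prod_jp_j^{N_j}.$$

For the given $t$, take $\tau'$ from Lemma 3.1 with $\eta=(2-c)\varepsilon^2$. Then

$$L_{\tau'}(t)\ge C^{-d}d^{-d/2}e^{-n\eta}\prod_jp_j^{N_j}.$$

Let $\tau'$ have height $D$ and $k_i$ splits at depth $i$. The lengths of these $k_i$ nodes add up to at most 1, so their product is at most $k_i^{-k_i}$. By convexity,

$$A_{\tau'}(t)\ge\prod_{i<D}k_i^{k_i}\ge(d/D)^d.$$

Lemma 2.2 now yields

$$\sum_\tau\Pi(E_\tau\mid x)\le e^{-cn\varepsilon^2}\sum_{d\ge1}\Big\{\frac{C\log(d+1)}{\varepsilon^\alpha d^{1/2}}\Big\}^d,$$

and the series converges.

A sample from a continuous $F_0$ lies in $\mathcal X_n$ with probability one. The last statement follows from the Glivenko–Cantelli theorem, because Lévy convergence to a continuous limit is uniform. □

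No smoothness of $\nu$ has been used. It may, for example, be discrete with dense support.

**4. Approximations to the posterior distribution.** In this section we add the following regularity condition to (1).

(R) The measure $\nu$ is $\mathrm{Beta}(\beta,\beta)$ for some $\beta>0$, and $|\log\psi(v,y)-\log\psi(v,y')|\le\Lambda|y-y'|$ for some $\Lambda$ and all $v,y,y'$.

This holds whenever $\mu$ has a positive Lipschitz density on the closed square. Given the partition, each split then acts like a bounded number of extra observations. The main task is to show that the posterior does not stack up too many splits.

4.1. *The depth of the posterior tree.* The following bound holds whatever the data look like.

LEMMA 4.1. *Assume (1) and (R). Let $h\in(0,1)$ and $s=1+\log_2\{(n+1)/h\}$. For every $x\in\mathcal X_n$ and $D\ge1$, the posterior probability that some node of depth $D-1$ is longer than $h$ is at most $(Cs/D)^D$, where $C$ depends only on $\mu$.*

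PROOF. For a shape with $d$ splits, the Beta integrals telescope:

$$L_\tau(t)=\frac{\prod_j\Gamma(N_j+\beta)}{B(\beta,\beta)^d\,\Gamma(n+\beta)}\prod_{\sigma\in\tau}\frac{\Gamma(N_\sigma+\beta)}{\Gamma(N_\sigma+2\beta)}.$$

Hence, up to factors $C^{\pm d}$ and a factor not depending on the shape, $A_\tau(t)L_\tau(t)$ equals

$$\prod_{\sigma\in\tau}|I_\sigma|^{-\alpha}(N_\sigma+1)^{-\beta}.\tag{5}$$

Fix a chain of $D$ nodes starting at the root, and let $\tau$ be the shape with these splits. Suppose they are all longer than $h$. Both $|I_\sigma|$ and $N_\sigma+1$ are nonincreasing along the chain. So the chain divides into $r\le s$ runs, within each of which both quantities vary by a factor of at most 2. Let the runs have $d_1,\ldots,d_r$ nodes.

Consider a run whose top node has length $\ell$ and count $N$. It contributes at most $\{2^{\alpha+\beta}\ell^{-\alpha}(N+1)^{-\beta}\}^{d_i}$ to (5). The run cuts its top node into $d_i+1$ pieces. Replace it by a balanced tree on the same pieces, filled one depth at a time. If that tree has $k_a$ splits at depth $a$, the product of the lengths of its splits is at most $\ell^{d_i}\prod_ak_a^{-k_a}$. Since $k_a\le2^a\le d_i$,

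$$\sum_ak_a\log(d_i/k_a)\le2\sum_a(d_ik_a)^{1/2}\le Cd_i.$$

The product of the lengths is thus at most $(C\ell/d_i)^{d_i}$, and all the new counts are at most $N$.

Make this replacement in every run. The knots are unchanged, and (5) is multiplied by at least $C^{-D}\prod_id_i^{d_i}\ge\{D/(Cs)\}^D$. Apply Lemma 2.2 and sum over the $2^{D-1}$ chains. □

4.2. *Coupling with the Bayesian bootstrap.* The Bayesian bootstrap of Rubin (1981) is the random distribution $G$ that puts $\mathrm{Dirichlet}(1,\ldots,1)$ weights on the observations. Let $M_n(h)$ be the largest number of observations in an interval of length $h$.

THEOREM 4.2. *Assume (1) and (R). There is a $C$, depending only on $\mu$, with the following property. For all $n\ge2$, $x\in\mathcal X_n$ and $h\in(0,1)$, a posterior draw $F$ and a Bayesian bootstrap $G$ can be coupled so that*

$$\Pr\Big\{\|F-G\|_\infty>C\,\frac{\log(n/h)+M_n(h)}n\Big\}\le\frac Cn.$$

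PROOF. Draw all the $V_\sigma$ from the posterior. By (3), the $Y_\sigma$ are then conditionally independent, with densities proportional to

$$y^{N_{\sigma0}+\beta-1}(1-y)^{N_{\sigma1}+\beta-1}\psi(V_\sigma,y).$$

For nodes with $N_\sigma\ge1$, let the $Y^*_\sigma$ be independent $\mathrm{Beta}(N_{\sigma0},N_{\sigma1})$ variables. A zero parameter gives a point mass. Using the $Y^*_\sigma$ in place of the $Y_\sigma$ produces a Bayesian bootstrap $G$, whatever the partition. We couple $Y_\sigma$ and $Y_\sigma^*$ by applying their quantile functions to a common uniform variable, independently over nodes.

Put $b=\beta+\Lambda$. The functions $y^{-\Lambda}\psi(v,y)$ and $(1-y)^{\Lambda}/\psi(v,y)$ are nonincreasing in $y$. By likelihood ratio ordering, both $Y_\sigma$ and $Y_\sigma^*$ therefore lie between

$$Y^-\sim\mathrm{Beta}(N_{\sigma0},N_{\sigma1}+b)\qquad\text{and}\qquad Y^+\sim\mathrm{Beta}(N_{\sigma0}+b,N_{\sigma1}),$$

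generated from the same uniform variable. Among all couplings of two laws on $[0,1]$, the quantile coupling minimizes the expectation of any continuous convex function of the difference; see Cambanis, Simons and Stout (1976). A $\mathrm{Dirichlet}(N_{\sigma0},b,N_{\sigma1})$ vector gives another coupling of $Y^-$ and $Y^+$, in which the difference is $\mathrm{Beta}(b,N_\sigma)$. Its $k$th moment is at most $b(b+1)\cdots(b+k-1)/N_\sigma^k$. Consequently, given the partition,

$$\mathrm E\exp(\tfrac12N_\sigma|Y_\sigma-Y_\sigma^*|)\le2^b.\tag{6}$$

Call a node *active* if $|I_\sigma|>h$ and $N_\sigma\ge\log n$. Take $D=\lceil C\log(n/h)\rceil$ with $C$ large. Each of the following three statements fails with probability $O(1/n)$.

First, every chain of active nodes has at most $D$ members. This is Lemma 4.1.

Second, $\sum N_\sigma|Y_\sigma-Y_\sigma^*|\le2bD+4\log n$ along every such chain. Indeed, given the first statement, (6) bounds the failure probability for one chain by $n^{-2}$. There are at most $n$ maximal chains, since they end in disjoint nodes holding observations.

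Third, every interval holding $N$ observations has $G$-mass at most $(4N+12\log n)/n$. To see this, write the weights as normalized standard exponentials. Their total exceeds $n/2$ except with exponentially small probability. A sum of $N$ of them exceeds $2N+6\log n$ with probability at most $n^{-3}$, and at most $n^2$ sums are involved.

Now fix $z\in[0,1]$, and follow the nodes containing $z$ down to the first inactive one, $\sigma^*$. Let $e_\sigma$ be the absolute difference at $z$ between the distribution functions of $F$ and $G$ conditioned on $I_\sigma$. If $\sigma'$ is the child containing $z$, then

$$G(I_\sigma)e_\sigma\le G(I_\sigma)|Y_\sigma-Y^*_\sigma|+G(I_{\sigma'})e_{\sigma'}.$$

Hence, with the sum running over the active nodes containing $z$,

$$|F(z)-G(z)|\le\sum_\sigma G(I_\sigma)|Y_\sigma-Y_\sigma^*|+G(I_{\sigma^*}).$$

Active nodes have $G(I_\sigma)\le16N_\sigma/n$, and $N_{\sigma^*}\le M_n(h)+\log n$. The result follows. □

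4.3. *Bernstein–von Mises theorems.* Let the data come from a continuous $F_0$, with modulus of continuity $\omega$ and quantile function $Q_0$. Write $Q=F^{-1}$, and let $W^0$ be a Brownian bridge. The Dini–Lipschitz condition is

$$\omega(h)\log(1/h)\to0\qquad\text{as }h\to0.\tag{7}$$

It holds for every Hölder continuous $F_0$, singular or not. It also holds for every density with $\int f_0\log f_0<\infty$, since $F_0(I)\log\{F_0(I)/|I|\}\le\int_If_0\log_+f_0$ by Jensen's inequality.

COROLLARY 4.3. *Assume (1) and (R).*

(i) *If $F_0$ is Hölder continuous, then for almost every data sequence the coupling has $\|F-G\|_\infty=O_p(n^{-1}\log n)$.*

(ii) *If (7) holds, then for almost every data sequence the posterior law of $\sqrt n(F-F_n)$ converges weakly to that of $W^0\circ F_0$, in the uniform norm.*

(iii) *If in addition $F_0$ has a positive continuous density $f_0$ on $(0,1)$, then the posterior law of $\sqrt n(Q-F_n^{-1})$ converges weakly, in probability, to that of $W^0/f_0(Q_0)$, in the uniform norm on each $[\varepsilon,1-\varepsilon]$.*

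PROOF. Let $h_n$ be a deterministic sequence. Divide $[0,1]$ into at most $n$ intervals of equal $F_0$-probability, this probability lying between $\max\{\omega(h_n),1/n\}$ and twice that number. An interval of length $h_n$ is covered, up to a null set, by three of them. Chernoff's bound and the Borel–Cantelli lemma give

$$M_n(h_n)\le C\{n\omega(h_n)+\log n\}$$

for all large $n$, with probability one. For (i), take $h_n$ to be a suitable negative power of $n$.

For (ii), take $h_n=\exp(-\delta\sqrt n)$. By (7) and Theorem 4.2, $\sqrt n\|F-G\|_\infty\le C\delta+o(1)$ with conditional probability tending to one. Here $\delta>0$ is arbitrary. Lo (1987) proved that, for almost every data sequence, $\sqrt n(G-F_n)$ converges weakly to $W^0\circ F_0$. This gives (ii).

Under the assumption of (iii), the inverse map is Hadamard differentiable at $F_0$, tangentially to continuous functions, with derivative $g\mapsto-g(Q_0)/f_0(Q_0)$; see van der Vaart and Wellner (1996), Lemma 3.9.23. Apply the delta method to both $F$ and $F_n$. It shows that

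$$\sqrt n(Q-F_n^{-1})+\sqrt n(F-F_n)(Q_0)/f_0(Q_0)$$

tends to zero in probability, uniformly on $[\varepsilon,1-\varepsilon]$. So (iii) follows from (ii). □

The limit in (iii) is the one that Hjort and Walker (2009), Section 8, anticipated for the pseudo-posterior of a truncated pyramid. With random masses it is attained by the exact posterior of a single prior, not depending on $n$.

**5. Inconsistency of quantile pyramids.** We now fix every $Y_\sigma$ at $\frac12$. A node of depth $r$ then has mass $2^{-r}$, and $F$ maps it onto a dyadic interval. We treat the two main regimes for the Beta quantile pyramid of Hjort and Walker (2009): a constant parameter, and the rapidly growing parameters that they use to obtain Kullback–Leibler support.

5.1. *The pyramid with constant parameter.* Let every $V_\sigma$ be $\mathrm{Beta}(\alpha,\alpha)$, with $\alpha\ge1$. The uniform pyramid has $\alpha=1$. It is much cheaper for the prior to cover a tight cluster of data by one node than by several, and the mass of a node is a power of two. The posterior therefore rounds the masses of clusters, and we shall make the rounding errors add up. We begin with a packing inequality, akin to the bounds for alphabetic codes of Gilbert and Moore (1959).

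LEMMA 5.1. *Let $\lambda$ be an integer power of 2. If pairwise disjoint closed dyadic intervals of lengths $s_i$ lie in an interval of length $M$, then $\sum_i\log_2(4s_i/\lambda)\le M/\lambda+3$.*

PROOF. Rescale so that $\lambda=1$, and discard the intervals shorter than $\frac12$. The rest lie in at most $M+2$ unit cells. An interval of length $\frac12$ contributes 1, and no cell holds two of these. An interval of length $2^j\ge1$ covers $2^j$ cells and contributes $j+2\le2^j+1$.

Between two consecutive intervals of length at least 1 there is an unused cell. Otherwise the first cell between them would have its right half occupied, then so would the next, and so on, and the last such half would touch the second interval. The unused cells pay for all but one of the extra units. □

Let $K\ge2$ be a power of 2. Fix centers $c_1<\cdots<c_K$, half of them in $(0,\frac12)$ and half in $(\frac12,1)$. Let $g$ be the least distance between two of the points $0,\frac12,1,c_1,\ldots,c_K$. For $h\le g/100$ put $J_i=[c_i,c_i+3h]$. Call a node *short at $i$* if it meets $J_i$, has length at most $h$, and has a parent longer than $h$. In the next two lemmas constants may depend on $K$ and $g$.

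LEMMA 5.2. *Let the nodes $\sigma_1,\ldots,\sigma_K$ have total depth $S$. The prior probability that $\sigma_i$ is short at $i$ for every $i$ is at most*

$$h^{(\alpha+1)K}\{C\log(1/h)\}^S.$$

*Suppose we also require a further node $\sigma_0$ to be short at some $j$, and its last common ancestor with $\sigma_j$ to have length at least $g/4$. Then the bound holds with an extra factor $h^\alpha$, with the depth of $\sigma_0$ included in $S$.*

PROOF. Unless the event is empty, the marked nodes are leaves of a shape with $d\le S$ splits. By (2), the knots have density

$$C^d\prod_\sigma\{V_\sigma(1-V_\sigma)\}^\alpha\prod_j\ell_j^{-1}.$$

Here $\prod_\sigma V_\sigma(1-V_\sigma)$ is the product, over all edges of the shape, of the ratio of the child's length to the parent's. On the event, any two marked nodes have a last common ancestor of length at least $g/4$. So the edges that lead to one marked node and to no other contribute at most $4h/g$. The density is thus at most $C^dh^{\alpha K}\prod_j\ell_j^{-1}$, with an extra $h^\alpha$ in the second case.

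Put $M=2(\alpha+1)(K+1)$. Since $\mathrm EV^{-1/2}<\infty$, Markov's inequality bounds the probability that some $\ell_j<h^M$ by $C^dh^{M/2}$. This is smaller than either claimed bound, so we may assume that all $\ell_j\ge h^M$.

The nodes $\sigma_1,\ldots,\sigma_K$ leave $K+1$ gaps in $[0,1]$. Each gap contains a cell of length at least $g/\{2(d+1)\}$. Select one such cell in each gap, which can be done in at most $(d+1)^{K+1}$ ways. Fix the lengths of the other $d-K$ cells. The requirement that $\sigma_i$ meet $J_i$ then confines the first $K$ selected lengths, successively, to intervals of length $4h$. The last selected length is determined. Each unselected cell contributes $\int d\ell/\ell\le M\log(1/h)$. The integral of $\prod_j\ell_j^{-1}$ is therefore at most $h^K\{C\log(1/h)\}^d$. □

Put $p_i=6/(5K)$ for $i\le K/2$ and $p_i=4/(5K)$ otherwise. The *cluster distribution* is the random mixture $H=\sum_ip_iH^{(i)}$, where the $H^{(i)}$ are independent pyramids transported to intervals $[a_i,b_i]$. The endpoints are independent, with $a_i$ uniform on $[c_i,c_i+h]$ and $b_i$ uniform on $[c_i+2h,c_i+3h]$. Thus $H(\frac12)=\frac35$.

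LEMMA 5.3. *Let $\varepsilon>0$, $K\ge40/\varepsilon$ and $B=\{|F(\frac12)-\frac12|>\varepsilon\}$. If $X_1,\ldots,X_n$ is a sample from $H$ with $h=e^{-n^2}$, then $\mathrm E\,\Pi(B\mid X_1,\ldots,X_n)\to0$ as $n\to\infty$.*

PROOF. Let $N_i$ now count the observations in $J_i$. We may assume that $|N_i-np_i|\le n^{2/3}$ for all $i$. Write $m'$ for the marginal density of the sample, and $m$ for the marginal density under $\Pi$. Then

$$m'(x)=h^{-2K}\prod_ip_i^{N_i}\int\prod_im([a_i,b_i])\,da\,db,$$

where the integral is restricted to endpoints that enclose the observations.

Take the complete shape with $2K$ leaves, and split its first leaf once more. Place the knots at $a_1,b_1,\ldots,a_K,b_K$. The first cluster gets mass $1/(4K)$ and the others get $1/(2K)$. By (2), these knots have prior density at least $ch^{(\alpha-1)K}$. So (3) gives

$$m(x)\ge c\,h^{(\alpha+1)K}\,2^{-N_1}\prod_i(2Kp_i)^{-N_i}\,m'(x).$$

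The integral of $\Pi(B\mid x)m(x)$ over the samples with given counts is a multinomial coefficient times the prior expectation $\mathrm E[\prod_iF(J_i)^{N_i};B]$. It therefore suffices to prove, uniformly in the counts, that

$$\mathrm E[Z;B]=o(h^{(\alpha+1)K}),\qquad\text{where }Z=2^{N_1}\prod_i\{2KF(J_i)\}^{N_i}.\tag{8}$$

The nodes short at $i$ cover $J_i$. At most 10 of them have any given depth, because their parents do not overlap, meet $J_i$ and are longer than $h$. If $r_i$ is their least depth, then $F(J_i)\le20\cdot2^{-r_i}$. By Lemma 5.2, given values of $r_1,\ldots,r_K$ have probability at most $h^{(\alpha+1)K}(Cn^2)^{r_1+\cdots+r_K}$. For large $n$ we have $Cn^22^{-N_i}\le2^{-n/(2K)}\le\frac12$, and hence

$$\mathrm E[Z;\max_ir_i>R]\le h^{(\alpha+1)K}K(80K)^n2^{-Rn/(2K)}.$$

Fix an integer $R$ with $2^{R/(2K)}>80K$. This part of (8) is then negligible, so assume that all $r_i\le R$.

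Fix an integer $R'$ with $\log_2(1+10\cdot2^{-R'})\le\varepsilon/10$. Let $\bar\sigma_i$ be the deepest node that contains all the nodes short at $i$ of depth at most $R+R'$. Its mass $s_i$ is at least $2^{-R}$, and

$$F(J_i)\le s_i+10\cdot2^{-R-R'}\le2^{\varepsilon/10}s_i.$$

By the second part of Lemma 5.2, the probability that some $\bar\sigma_i$ has length at least $g/4$ is at most $h^{(\alpha+1)K+\alpha}n^C$. Since $Z\le(4K)^n$ and $h=e^{-n^2}$, this part is also negligible.

In the remaining case the $\bar\sigma_i$ are pairwise disjoint and avoid the point $\frac12$. Their images under $F$ are disjoint closed dyadic intervals. Put $u=F(\frac12)-\frac12$. Apply Lemma 5.1 on each side of $F(\frac12)$, with $\lambda=1/K$ and with $\lambda=1/(2K)$. This gives

$$\sum_{i\le K/2}\log_2(2Ks_i)\le K\min(u,2u)+3,\qquad\sum_{i>K/2}\log_2(2Ks_i)\le K\min(-u,-2u)+3.$$

Hence $\sum_ip_i\log_2(2Ks_i)\le-\frac25|u|+6/K$. On $B$ we obtain

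$$\log_2Z\le n\Big(-\frac{2\varepsilon}5+\frac6K+\frac6{5K}+\frac\varepsilon{10}\Big)+O(n^{2/3})\le-\frac{n\varepsilon}{10}$$

for large $n$. This case has probability at most $h^{(\alpha+1)K}n^C$, which proves (8). □

We pass to a single true distribution by alternating ever finer perturbations with ever larger sample sizes, a familiar device in counterexamples of this kind.

THEOREM 5.4. *For the Beta quantile pyramid with constant parameter $\alpha\ge1$, there are a continuous $F_0$ with $F_0(\frac12)=\frac35$ and sample sizes $n_k\to\infty$ with the following property. With $F_0$-probability one,*

$$\Pi\{|F(\tfrac12)-\tfrac12|>\varepsilon\mid X_1,\ldots,X_{n_k}\}\to0\qquad\text{for every }\varepsilon>0.$$

*In particular, the posterior is inconsistent at $F_0$.*

PROOF. We construct random continuous distributions $H_k$ with $H_k(\frac12)=\frac35$. Let $n_0=1$, and let $H_0$ have density $\frac65$ on $[0,\frac12]$ and $\frac45$ on $(\frac12,1]$. Given $H_{k-1}$, draw $K/2$ centers independently from each of its two conditional distributions on these halves. Let $H_k$ be the cluster distribution with these centers and $h=\min\{\exp(-n_k^2),g/100\}$.

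Write $P_k^n$ for the marginal law of $n$ observations from $H_k$. It has a density, by Proposition 2.1. We claim that by choosing first $K$ and then $n_k>n_{k-1}$ large enough, we can arrange the following.

(a) $\Pr\{\|H_k-H_{k-1}\|_\infty>2^{-k}\}\le2^{-k}$.

(b) $P_k^n$ and $P_{k-1}^n$ are within $2^{-k}$ in total variation for $n=n_{k-1}$.

(c) Under $P_k^{n_k}$, the expected posterior probability of $\{|F(\frac12)-\frac12|>1/k\}$ is at most $2^{-k}$.

For (a), apply the Glivenko–Cantelli theorem to the centers, and use the uniform continuity of $H_{k-1}$. For (b), note that $n$ observations from $H_k$ fall in different clusters, except with probability at most $2n^2/K$. With probability tending to one as $n_k\to\infty$, we also have $h=\exp(-n_k^2)$. Outside these exceptions, the sample can be coupled with one from $P_{k-1}^n$ to which independent shifts of size at most $3h$ are added. Then (b) follows because translation is continuous in $L^1$. Finally, (c) follows from Lemma 5.3 and dominated convergence over the centers.

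By (a), $H_k$ converges uniformly with probability one. The limit $F_0$ is continuous and has $F_0(\frac12)=\frac35$. By (b), the marginal law of $n_k$ observations from $F_0$ is within $2^{-k}$ of $P_k^{n_k}$. The posterior probabilities in (c) therefore have summable expectations under sampling from the random $F_0$. They tend to zero almost surely, and by Fubini's theorem almost every realization of $F_0$ has the stated property. □

5.2. *Smooth pyramids and heavy tails.* Now let the cuts at level $r=1,2,\ldots$ be $\mathrm{Beta}(\alpha_r,\alpha_r)$, with

$$\sum_r\alpha_r^{-1/2}<\infty.\tag{9}$$

This is the condition used by Hjort and Walker (2009), and it covers their example in which $\alpha_r$ is proportional to $r^3$. As they propose, we center the prior at the standard normal by taking $Q=\Phi^{-1}\circ Q_{\rm unif}$, where $Q_{\rm unif}$ is the pyramid on $[0,1]$. The prior can reach an extreme observation most cheaply by moving one of its first few quantiles. For heavy tails the gain outweighs all the other data.

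THEOREM 5.5. *Assume (9). Let $Z_1,Z_2,\ldots$ be independent with a common bounded density. Suppose that, for some $\gamma\in(0,2)$ and $c_0>0$,*

$$\Pr(Z<-z)\sim c_0z^{-\gamma}\qquad\text{and}\qquad\Pr(Z>z)=O(z^{-\gamma})\qquad\text{as }z\to\infty.$$

*For every $\delta>0$ there is a $u\in(0,\frac12)$ such that, for every $M>0$,*

$$\liminf_{n\to\infty}\Pr\big[\Pi\{Q(u)\ge-M,\ Q(1-u)\le M\mid Z_1,\ldots,Z_n\}\le e^{-n}\big]\ge1-\delta.$$

*In particular, the posterior is inconsistent at the Cauchy distribution.*

PROOF. We work on $[0,1]$, with $X_i=\Phi(Z_i)$. Put $T_i=Z_i^2/2$ and $b_n=n^{2/\gamma}$, so that $b_n/n\to\infty$. The true density of $X_i$ satisfies $f_0(X_i)\le Ce^{T_i}$.

Let $R_r(x)$ be the length of the node of depth $r$ containing $x$, divided by the length of its parent. Given the earlier levels, $|2R_r(x)-1|$ has the law of $\zeta_r=|2V-1|$, where $V\sim\mathrm{Beta}(\alpha_r,\alpha_r)$. We have $\mathrm E\zeta_r^2\le1/\alpha_r$. For an integer $K$ and $\alpha_r\ge4K+4$, the Beta moments give $\mathrm E(1-\zeta_r)^{-2K-2}\le C_K$. Since $(1-\zeta)^{-K}\le1+K\zeta(1-\zeta)^{-K-1}$, the Cauchy–Schwarz inequality yields

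$$\mathrm E(1-\zeta_r)^{-K}\le1+C_K\alpha_r^{-1/2}.$$

Choose $r_0\ge2$ so that $\alpha_r\ge4K+4$ for all $r>r_0$. Then, given the first $r_0$ levels and uniformly in $x$ and $r_1$,

$$\mathrm E\prod_{r_0<r\le r_1}\{2R_r(x)\}^{-K}\le C_K.\tag{10}$$

The product $f(x)=\prod_r\{2R_r(x)\}^{-1}$ converges almost surely by (9), and (10) with $K=2$ shows that $f$ is the density of $F$. The posterior probability of an event $B$ is thus $m_B/m$, where $m_B=\mathrm E[\prod_if(X_i);B]$ and $m=\mathrm E\prod_if(X_i)$ are prior expectations.

We first bound $m$ from below. Since $\mathrm E\log\{2R_r(x)\}\le\alpha_r^{-1/2}$, Jensen's inequality shows that the levels below the first contribute at least $e^{-Cn}$. Put $k=\lceil\alpha_1\rceil+1$, and restrict the first cut to $[X_{(k)},2X_{(k)}]$. When $X_{(k)}\le\frac14$, this has prior probability at least $cX_{(k)}^{\alpha_1}$, and the first level then contributes at least $2^{-n}(4X_{(k)})^{-k}$. Hence

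$$m\ge e^{-Cn}/X_{(k)}\ge\exp(Z_{(k)}^2/2-Cn).$$

The number of $Z_i$ below $-2(\eta b_n)^{1/2}$ is asymptotically Poisson, with a mean that tends to infinity as $\eta\to0$. So for some $\eta>0$ and all large $n$, we have $m\ge\exp(2\eta b_n-Cn)$ with probability at least $1-\delta/4$.

For the numerator, let $S=\{i:T_i>\theta b_n\}$. The tail assumptions give

$$\mathrm E\sum_{i\notin S}T_i\le C\theta^{1-\gamma/2}b_n,\qquad\mathrm E|S|\le C\theta^{-\gamma/2}.$$

Choose $\theta$, and then $K$, so that $\sum_{i\notin S}T_i\le\eta b_n$ and $|S|\le K$ with probability at least $1-\delta/2$. Take the corresponding $r_0$, put $u=2^{-r_0}$, and let $B$ be the event in the theorem.

On $B$, the two outermost nodes of depth $r_0$ have length at least $\Phi(-M)$. For large $n$ they contain every $X_i$ with $i\in S$. By (10) and Hölder's inequality, $\mathrm E[\prod_{i\in S}f(X_i);B]\le C$ when $|S|\le K$. Given $S$ and the observations in it, the other $X_i$ are independent with density at most $2f_0$. So the conditional expectation of $m_B/\prod_{i\notin S}f_0(X_i)$ is at most $C2^n$. By Markov's inequality,

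$$m_B\le3^n\prod_{i\notin S}f_0(X_i)\le\exp(\eta b_n+Cn)$$

outside a further event of vanishing probability. Therefore $m_B/m\le\exp(-\eta b_n+Cn)\le e^{-n}$ with probability at least $1-\delta$, for all large $n$. □

**6. Discussion and concluding remarks.** We close with some consequences and limitations of these results.

6.1. *Randomizing the quantile levels.* A pyramid with constant parameter can be repaired by replacing $Y=\frac12$ with $Y\sim\mathrm{Beta}(\beta,\beta)$. For large $\beta$, the first few cuts are still close to the median, the quartiles and the octiles, so prior opinions can be expressed in much the same way. Yet Theorem 3.2 and Corollary 4.3 apply for every finite $\beta$, while Theorem 5.4 shows that consistency is lost at $\beta=\infty$. Transported by $\Phi^{-1}$, these priors are consistent at every continuous distribution on the line, including those of Theorem 5.5.

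6.2. *What remains open for pyramids.* The distribution in Theorem 5.4 is built from ever tighter clusters. We have not determined whether the uniform pyramid is consistent at smooth densities. The argument of Section 3 does not apply there, because dyadic masses cannot reproduce arbitrary cell frequencies. Theorem 5.5 does not conflict with the consistency results of Hjort and Walker (2009), which assume a bounded density on $[0,1]$; after the transformation $\Phi$, the Cauchy density is unbounded. Our results concern only the exact posterior, and they say nothing about the substitute likelihood.

6.3. *The conditions.* Samples with ties have marginal probability zero, so Bayes' formula does not determine the posterior at a distribution with atoms. Continuous distributions are thus the natural scope of Theorem 3.2. We have not shown that (7) is necessary in Corollary 4.3, nor that full support of $\nu$ is necessary in Theorem 3.2. When (7) fails, Theorem 4.2 still gives a rate, obtained by balancing $\log(1/h)$ against $n\omega(h)$.
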